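# A Positive Quantum Giambelli Formula for Partial Flag Varieties

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The purpose of this paper is to write every Schubert class in the quantum cohomology of every partial flag variety as an explicit sum of monomials, with no signs.

Fix $0=n_0<n_1<\dots<n_{k+1}=n$, and let $F$ be the variety of flags of quotients of $\mathbb C^n$ of ranks $n_1,\dots,n_k$. We call the integer intervals $B_j=(n_{j-1},n_j]$ *blocks*. The Schubert classes $[\Omega_w]$ are indexed by the set $S\subset S_n$ of permutations that increase on each block.

Ciocan-Fontanine [C-F] proved quantum Pieri and Giambelli formulas for $F$. The Pieri formula now has a positive extension as far as equivariant quantum $K$-theory [FGLX]. Our subject is the Giambelli formula,
$$[\Omega_w]=\sum_\Lambda a_\Lambda(w)\,G_\Lambda ,$$
which for complete flags is due to Fomin, Gelfand and Postnikov [FGP]. The $G_\Lambda$ are products of quantum elementary polynomials. The integers $a_\Lambda(w)$ are defined by a change of basis and take both signs.

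Later versions also involve subtraction. The equivariant formula of Anderson–Chen [AC] and Lam–Shimozono [LS] uses divided differences, and the formula of [BKTY] uses determinants. The quantum bumpless pipe dreams of [LOTRZ], for complete flags, give a sum with cancellation. By contrast, classical Schubert polynomials are sums of monomials indexed by pipe dreams ([BJS], [FK]).

We show that a positive formula exists in the mirror coordinates of Givental [G2] and Batyrev–Ciocan-Fontanine–Kim–van Straten [BCKS], and that it is governed by noncrossing partitions. To state it we need some notation.

Take variables $t_1,\dots,t_{k+1}$ and put $q_j=t_j/t_{j+1}$. Form a triangular array $t_{i,N}$, $1\le i\le N\le n$, as follows. If $[i,i+n-N]\subset B_j$, put $t_{i,N}=t_j$. The remaining $\dim F$ entries are new independent variables, called *free*. The *blocks of row $N$* are the maximal intervals of $[1,N]$ on which $t_{i,N}$ is the same variable. Set
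$$W_0=\sum_{N=1}^n\ \sum_{\{i\}\text{ a block of row }N}\left(\frac{t_{i,N}}{t_{i,N-1}}+\frac{t_{i-1,N-1}}{t_{i,N}}\right),$$
omitting any fraction that involves an entry outside the array. This is the superpotential of [BCKS]. Its equivariant version is
$$W=W_0+\sum_{N=1}^n y_N\Big(\sum_i\log t_{i,N}-\sum_i\log t_{i,N-1}\Big).$$
The *critical equations* are the Laurent polynomial equations $t\,\partial W/\partial t=0$, one for each free variable $t$.

Consider a noncrossing partition of the ordered set of blocks of row $N$. An *arc* is a pair $A<B$ of consecutive members of one part. To a part $A_1<\dots<A_m$ attach the cycle on
$$\{\max A_1\}\cup A_2\cup\dots\cup A_m$$
that sends the smallest element to the largest, and every other element to its predecessor in this set. Let $z\in S_N$ be the product of these cycles, and let $NC_N$ be the set of all such $z$. The permutation $z$ determines the partition, and we put
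$$\operatorname{wt}_N(z)=\prod_{\text{arcs }(A,B)}\frac{t_{\max A,\,N-1}}{t_{\min B,\,N}}.$$
Finally, for $w\in S$ let
$$\Phi_w=\sum \operatorname{wt}_2(z_2)\operatorname{wt}_3(z_3)\cdots\operatorname{wt}_n(z_n),\tag{0.1}$$
summed over all factorizations $w=z_2z_3\cdots z_n$ with $z_N\in NC_N$ and $\ell(w)=\sum\ell(z_N)$.

**Positive quantum Giambelli formula.** *The critical equations have a solution in the fraction field of the equivariant quantum cohomology ring $QH_T^*(F)$ at which*
$$[\Omega_w]=\Phi_w\qquad\text{for all }w\in S.$$

The solution is given by an explicit recursion, and $\Phi_w$ does not involve the equivariant parameters. Our second theorem lifts the formula from the ring to the quantum differential equation, with no correction terms in $\hbar$.

**Differential Giambelli formula.** *Modulo exact forms, the forms $e^{W/\hbar}\,\Phi_w\prod_{t\text{ free}}dt/t$ satisfy the equivariant quantum differential equation of $F$ in the Schubert basis.*

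As a consequence we obtain a positive rule for all descendant invariants $\langle\tau_m(\mathrm{pt}),[\Omega_w]\rangle_d$.

Here is the closest earlier work on the mirror side. Integral formulas for the unit class of the complete flag variety are in [G2], [JK] and [GKLO]. Rietsch [R] related the critical points of $W_0$ to $QH^*(F)$. For Grassmannians, Marsh and Rietsch [MR] matched all Schubert classes with Plücker coordinates, also at the level of differential equations. Particular Schubert classes on other flag varieties are treated in [CK] and [LRYZ]. Chow [Ch] proved that the quantum and mirror $D$-modules are isomorphic for every $G/P$. The new point here is an explicit positive representative for every $w$ and every $F$. To our knowledge none was available even for complete flags.

The coordinates in (0.1) are not the Chern class generators of [C-F], so we do not obtain a cancellation-free rule for the integers $a_\Lambda(w)$ themselves. Nor do we obtain a positive rule for all three-point invariants.

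The proof goes by induction on $n$. The relations of $QH_T^*(F)$ come from a three-term recursion. The classical Christoffel transform of orthogonal polynomials removes one root from that recursion, and leads from row $n$ of the array to row $n-1$. For complete flags this is the Bäcklund transformation behind [GKLO]. Our main step is to compute its effect on Schubert classes, starting from the formula of [AC] and [LS].

Section 1 recalls what we need about $QH_T^*(F)$. Section 2 gives the precise statements and their consequences. Sections 3 and 4 study the transform, and Section 5 proves the two theorems.

## 1. The Equivariant Quantum Cohomology Ring

### 1.1 Systems of polynomials

Let $[1,N]$ be divided into intervals, called blocks. The *cuts* are $0$ and the maxima of the blocks. Let $R$ be a commutative ring.

**Definition 1.1.** A *system* over $R$ assigns to each block $B$ a unit $t_B\in R$ and a monic polynomial $f_B\in R[Y]$ of degree $|B|$. It determines polynomials $P_c$, one for each cut $c$, by $P_0=1$ and
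$$P_c=f_BP_b+(-1)^{|B|+1}\frac{t_A}{t_B}\,P_a .\tag{1.1}$$
Here $A=(a,b]$ and $B=(b,c]$ are consecutive blocks, and the last term is omitted if $b=0$. The system is *split* by $y_1,\dots,y_N\in R$ if $P_N=\prod_i(Y+y_i)$. We write $x_B$ for the coefficient of $Y^{|B|-1}$ in $f_B$.

Let $\eta_1,\eta_2,\dots$ be auxiliary variables, and define $R$-linear operators
$$\partial_ig=\frac{g-s_ig}{\eta_{i+1}-\eta_i}.$$
For a reduced word $u=s_{i_1}\cdots s_{i_l}$, put $\partial_u=\partial_{i_l}\cdots\partial_{i_1}$.

We write permutations as words. For $\pi\in S_M$ with $M\le N+1$, set
$$E(\pi)=\partial_\pi\prod_{i=1}^M\eta_i^{\,i-1-b(i)}P_{b(i)}(\eta_i),$$
where $b(i)$ is the greatest cut less than $i$. Then
$$\partial_uE(\pi)=\begin{cases}E(\pi u)&\text{if }\ell(\pi u)=\ell(\pi)+\ell(u),\\0&\text{otherwise.}\end{cases}\tag{1.2}$$
The first case occurs exactly when every pair of letters whose order changes between $\pi$ and $\pi u$ is increasing in $\pi$. The longest permutation $w_0$ has $E(w_0)=1$.

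For a cut $c$, let $\omega_c\in S_c$ reverse each block. Then
$$E(\omega_c)=\prod_{i=1}^cP_{b(i)}(\eta_i).\tag{1.3}$$
A word $\pi\in S_c$ has the form $\omega_cu$, with lengths adding, if and only if the letters of each block occur in $\pi$ in decreasing order.

### 1.2 Presentation and Schubert classes

Take the blocks $B_1,\dots,B_{k+1}$. Let the nonleading coefficients $\sigma_i^j$ of $f_{B_j}$ be indeterminates, and write $q_j$ for the ratio $t_{B_j}/t_{B_{j+1}}$ in (1.1). The coefficients of $P_{n_j}$ are then the polynomials $G_i^j$ of [C-F]. We use three known results. They hold trivially for $k=0$, which we allow.

**Theorem 1.2** ([AS], [Kim]). *The ring $QH_T^*(F)$ is the quotient of $\mathbb Z[\sigma,q,y]$ by the coefficients of $P_n-\prod_{i=1}^n(Y+y_i)$.* ∎

A split system over $R$ therefore defines a homomorphism $QH_T^*(F)\to R$.

**Theorem 1.3** ([AC], [LS]). *For $w\in S$, the class $[\Omega_w]$ is the value of $E(w^{-1}w_0)$ at $\eta_i=-y_{n+1-i}$.* ∎

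In the usual wording, the longest element of $S$ is represented by
$$\prod_{j=1}^k\ \prod_{n-n_{j+1}<i\le n-n_j}P_{n_j}(-y_i),$$
and the other representatives are obtained from it by the negatives of the divided differences in $y$.

For a set $I$ write $y_I=\sum_{i\in I}y_i$. From the equivariant quantum Chevalley formula we need only its shape.

**Theorem 1.4** ([Mi]). *For every block $B$ and every $w\in S$,*
$$x_B*[\Omega_w]=y_{w(B)}[\Omega_w]+\sum_{u\in S}m^B_{wu}[\Omega_u],$$
*where $m^B_{wu}\in\mathbb Z[q]$ does not depend on $y$.* ∎

## 2. The Positive Giambelli Formula

### 2.1 The formula in the ring

A *critical point* over $R$ is a choice of $y_1,\dots,y_n\in R$, and of invertible values in $R$ for the variables of the array, satisfying the critical equations.

**Theorem 2.1 (Positive quantum Giambelli formula).**

(i) *Every critical point over $R$ determines a ring homomorphism $QH_T^*(F)\to R$ with $y_i\mapsto y_i$, $q_j\mapsto t_j/t_{j+1}$ and $[\Omega_w]\mapsto\Phi_w$ for all $w\in S$.*

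(ii) *The ring $QH^*_T(F)$ is a domain. There is a critical point over its fraction field, with $t_j=q_j\cdots q_k$, for which this homomorphism is the inclusion.*

The proof is in Section 5. We look first at some special cases.

• *Flags in $\mathbb C^3$.* Write $a=t_{1,2}$, $b=t_{2,2}$, $c=t_{1,1}$. Then
$$W_0=\frac{t_1}a+\frac a{t_2}+\frac{t_2}b+\frac b{t_3}+\frac ac+\frac cb,$$
$$\Phi_{213}=\frac a{t_2}+\frac cb,\quad \Phi_{132}=\frac b{t_3},\quad \Phi_{312}=\frac{ab}{t_2t_3},\quad\Phi_{231}=\frac c{t_3},\quad\Phi_{321}=\frac{ac}{t_2t_3}+\frac a{t_3}.$$
The last monomial comes from the partition $\{1,3\},\{2\}$.

• *A partial flag variety.* For the blocks $\{1\},\{2\},\{3,4\}$, the class of a point is
$$\Phi_{4312}=\frac{t_{1,3}\,t_{2,2}}{t_3^2}+\frac{t_{1,3}\,t_{1,2}\,t_{2,2}}{t_2\,t_3^2}.$$
The two terms have $z_4=4213$ and $z_4=4123$.

• *Complete flag varieties.* If all arcs of $z_N$ have the form $(i,i+1)$, then $z_N$ is a subword of $s_{N-1}\cdots s_1$. The terms of (0.1) with only such arcs are thus indexed by reduced pipe dreams, as in the classical formula. The longer arcs supply the quantum corrections.

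For complete flags the coordinates themselves are simple expressions in Schubert classes. Let $\rho_{i,N}$ be the class of the permutation $(1,\dots,i,N+1,\dots,n,i+1,\dots,N)$. Its shape is a rectangle, and $\rho_{N,N}=1$.

**Corollary 2.2.** *For the complete flag variety, the critical point of Theorem 2.1(ii) is*
$$t_{i,N}=t_{i+n-N}\,\frac{\rho_{i-1,N}}{\rho_{i,N}}.$$
*Hence every equivariant quantum Schubert class is a Laurent polynomial with nonnegative integer coefficients in the $q_j$ and the classes $\rho_{i,N}$.*

*Proof.* Let $w$ be the permutation above, with $0\le i<N<n$, and put $p=i+n-N$. In any term of $\Phi_w$, the factor $z=z_n$ has its only descent at $p$, and $z(p)=n$.

If $z$ moved a number less than $p$, then $z(p-1)>p-1$, and the parts beginning at $p-1$ and $p$ would cross. So $z=(1,\dots,p-1,n,p,\dots,n-1)$, of weight $\prod_{j=p}^{n-1}t_{j,n-1}/t_{j+1,n}$.

Now $wz^{-1}$ is the analogous permutation in $S_{n-1}$. By induction, $\Phi_w=\prod_{j=i+1}^Nt_{j,N}/t_{j+n-N}$, and the claim follows by taking ratios. ∎

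### 2.2 The quantum differential equation

Let $L$ be the ring of Laurent polynomials over $\mathbb Z[\hbar,y]$ in $t_1,\dots,t_{k+1}$ and the free variables. For any of these variables $t$, put
$$\nabla_t=\hbar\, t\frac{\partial}{\partial t}+t\frac{\partial W}{\partial t}.$$
Write $\equiv$ for congruence modulo $\sum_{t\text{ free}}\nabla_tL$.

**Theorem 2.3 (Differential Giambelli formula).** *For $1\le j\le k+1$ and $w\in S$,*
$$\nabla_{t_j}\Phi_w\equiv y_{w(B_j)}\Phi_w+\sum_{u\in S}m^{B_j}_{wu}\,\Phi_u .$$

Thus the integrals $\int_\Gamma e^{W/\hbar}\Phi_w\prod dt/t$ solve the quantum differential equation, for any cycle $\Gamma$ that allows integration by parts and differentiation under the integral sign. This theorem is also proved in Section 5.

Taking $\Gamma$ to be the compact torus gives an enumerative statement. Set $t_j=q_j\cdots q_k$, and let $\operatorname{CT}$ denote the constant term in the free variables.

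**Corollary 2.4.** *For $w\in S$, $m\ge0$ and any multidegree $d\neq0$, the genus zero descendant invariant $\langle\tau_m(\mathrm{pt}),[\Omega_w]\rangle_d$ is the coefficient of $q^d$ in*
$$\frac1{(m+1)!}\operatorname{CT}\big(\Phi_wW_0^{\,m+1}\big).$$

*Proof.* Put $y=0$ and $I_w=\operatorname{CT}(\Phi_we^{W_0/\hbar})$, a series in $\hbar^{-1}$. Let $D_j=x_{B_1}+\dots+x_{B_j}$. By Theorem 2.3,
$$\hbar q_j\frac{\partial I_w}{\partial q_j}=\sum_uc^j_{wu}I_u,\qquad\text{where } D_j*[\Omega_w]=\sum_uc^j_{wu}[\Omega_u].\tag{2.1}$$

Choose any real $q_j>1$, and let $t_{i,N}$ be the geometric mean of $t_{i,n},\dots,t_{i+n-N,n}$. Then every arc weight and every monomial of $W_0$ exceeds $1$. So if a nonempty product of them equals $q^d$, we must have $d\ge0$ and $d\ne0$. Hence $I_w$ is a power series in $q$ with constant term $\delta_{w,\mathrm{id}}$.

A power series solution of (2.1) is determined by its constant term, because $\hbar d_j-D_j\cup$ is invertible when $d_j\ne0$. By Givental's fundamental solution [G1], the series
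$$\delta_{w,\mathrm{id}}+\sum_{d\neq0}\sum_{m\ge0}q^d\hbar^{-m-1}\langle\tau_m(\mathrm{pt}),[\Omega_w]\rangle_d$$
also solve (2.1). They therefore equal the $I_w$. ∎

## 3. The Christoffel Transform

### 3.1 Linked systems

Given blocks on $[1,N]$, put $B^-=B\setminus\{\max B\}$. The *derived blocks* on $[1,N-1]$ are the nonempty sets $B^-$ and the singletons $\{c\}$, for the cuts $0<c<N$.

Consider a system on the given blocks, and a second system, marked by primes, on the derived blocks. Assume that $t'_{B^-}=t_B$, and abbreviate $t'_{\{c\}}$ to $t'_c$. For $B=(b,c]$ put
$$\alpha_B=t_B/t'_c,\qquad\gamma_B=t'_b/t_B,$$
with $\alpha_B=0$ if $c=N$ and $\gamma_B=0$ if $b=0$. Let $\varepsilon_B=1$ if $|B|=1$, and $\varepsilon_B=0$ otherwise.

**Definition 3.1.** The two systems are *linked at* $y\in R$ if
$$f_B=(Y+y)f'_{B^-}+\alpha_B+(-1)^{|B|}\gamma_B\tag{3.1}$$
for every block $B$, where $f'_\emptyset=1$, and
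$$f'_{\{c\}}=Y+y+\varepsilon_B\alpha_B-\varepsilon_C\gamma_C\tag{3.2}$$
for all consecutive blocks $B<C$, where $c=\max B$.

**Lemma 3.2.** *For linked systems and every block $B=(b,c]$,*
$$P_c=(Y+y)P'_{c-1}+\alpha_BP_b,\qquad P_b=P'_b+\varepsilon_B\gamma_BP'_{b-1}.$$
*In particular, $P_N=(Y+y)P'_{N-1}$.*

*Proof.* Let $A=(a,b]$ precede $B$. Since $t_A/t_B=\alpha_A\gamma_B$, equations (1.1) and (3.1) give
$$P_c-\alpha_BP_b=(Y+y)f'_{B^-}P_b+(-1)^{|B|}\gamma_B(P_b-\alpha_AP_a).$$
By induction on $c$, the quotient $Q_{c-1}=(P_c-\alpha_BP_b)/(Y+y)$ is a polynomial, and
$$Q_{c-1}=f'_{B^-}P_b+(-1)^{|B|}\gamma_BQ_{b-1}.\tag{3.3}$$
When $|B|\ge2$, put also $Q_b=P_b$. This defines $Q$ at every derived cut. In all cases $Q_0=1$ and $P_b=Q_b+\varepsilon_B\gamma_BQ_{b-1}$.

It remains to check that $Q$ satisfies the recursion defining $P'$. For a nonempty block $B^-$, that recursion is (3.3). For the block $\{c\}$ we compute
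$$Q_c=P_c-\varepsilon_C\gamma_CQ_{c-1}=(Y+y-\varepsilon_C\gamma_C)Q_{c-1}+\alpha_BP_b .$$
If $|B|\ge2$, the last term is $(t'_{B^-}/t'_c)Q_b$. If $|B|=1$, it is $\alpha_BQ_{c-1}+(t'_b/t'_c)Q_{b-1}$, the second summand being absent for $b=0$. By (3.2), we obtain the required recursion in both cases. ∎

### 3.2 Critical points

In our array, the blocks of row $N-1$ are derived from those of row $N$. The variable on $B^-$ is the variable on $B$, and the entries $t_{c,N-1}$ at the cuts are exactly the free entries of row $N-1$.

Give invertible values in $R$ to the array, and choose $y_1,\dots,y_n\in R$. Define a system on each row, starting from row $1$: the unit $t_B$ is the entry on $B$, and $f_B$ is given by (3.1) with $y=y_N$.

**Lemma 3.3.** *The values form a critical point if and only if rows $N$ and $N-1$ are linked at $y_N$ for every $N$. In that case row $N$ is split by $y_1,\dots,y_N$.*

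*Proof.* Let $t=t_{c,N-1}$ be free. Let $\alpha',\gamma'$ be the ratios attached to the block $\{c\}$ of row $N-1$, so that $f'_{\{c\}}=Y+y_{N-1}+\alpha'-\gamma'$. With $B,C$ as in (3.2),
$$t\frac{\partial W}{\partial t}=\alpha'-\gamma'-\varepsilon_B\alpha_B+\varepsilon_C\gamma_C+y_{N-1}-y_N .$$
This vanishes exactly when (3.2) holds. The last assertion follows from Lemma 3.2. ∎

## 4. A Branching Rule for Schubert Classes

### 4.1 Straightening

Let $\pi$ be a word, $J$ a block, and $M$ a number larger than all letters of $\pi$. Write $\pi[J,M]$ for the word obtained by replacing the letter $\max J$ by $M$, and every other letter $i\in J$ by $i+1$.

**Lemma 4.1.** *In any system, for a block $B=(b,c]$,*
$$P_b(\eta_{c+1})\,E(\omega_c)=\sum_{J}\frac{t_J}{t_B}\,E\big(\omega_c[J,c+1],\ \min J\big),$$
*where $J$ runs over the blocks contained in $[1,c]$.*

*Proof.* Let $X$ be the left side, and let $\pi_J$ be the word in the summand indexed by $J$. Thus
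$$X=E(\omega_b)\prod_{i=b+1}^{c+1}P_b(\eta_i),\qquad \pi_B=(\omega_b,c+1,c,\dots,b+1).$$

For a polynomial $g$ put
$$\Lambda(g)=\sum_ig(\eta_i)\prod_{j\ne i}\frac{P_b(\eta_j)}{\eta_i-\eta_j},\qquad b+1\le i,j\le c+1 .$$
The standard formula for iterated divided differences gives
$$\partial_{b+1}\cdots\partial_c\Big(g(\eta_{c+1})\prod_{i=b+1}^cP_b(\eta_i)\Big)=\Lambda(g),$$
$$\partial_c\cdots\partial_{b+1}\Big(g(\eta_{b+1})\prod_{i=b+2}^{c+1}P_b(\eta_i)\Big)=(-1)^{|B|}\Lambda(g).$$
Since $f_B$ is monic of degree $|B|$, Lagrange interpolation gives $\Lambda(f_BP_b)=\prod_{i=b+1}^{c+1}P_b(\eta_i)$.

Apply $\Lambda$ to (1.1) and multiply by $E(\omega_b)$. The result is an identity of Christoffel–Darboux type:
$$X=E(\pi_B)+\frac{t_A}{t_B}\,\partial_c\cdots\partial_{b+1}\Big(P_a(\eta_{b+1})E(\omega_b)\prod_{i=b+2}^{c+1}P_b(\eta_i)\Big).\tag{4.1}$$
If $b=0$, the last term is absent and we are done.

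Otherwise we use the lemma inductively for the block $A=(a,b]$. For $J\subset[1,b]$, define $u_J\in S_{b+1}$ by
$$(\omega_b[J,b+1],\min J)=(\omega_b,b+1)\,u_J .$$
The lengths add, because the letters of each block in $[1,b]$ decrease in the word on the left. The induction hypothesis therefore reads
$$P_a(\eta_{b+1})E(\omega_b)=\sum_{J\subset[1,b]}\frac{t_J}{t_A}\,\partial_{u_J}\big(P_b(\eta_{b+1})E(\omega_b)\big).$$
Substituting in (4.1), we get
$$X=E(\pi_B)+UX,\qquad U=\sum_{J\subset[1,b]}\frac{t_J}{t_B}U_J,\qquad U_J=\partial_c\cdots\partial_{b+1}\partial_{u_J}.$$

The rearrangement performed by $U_J$ moves the letter in position $b+1$ to position $\min J$, and the letter in position $\max J$ to the end. The other letters keep their relative order. By (1.2), $U_JE(\pi)$ equals $E$ of the rearranged word if

(a) $\pi(b+1)>\pi(i)$ for $\min J\le i\le b$, and

(b) $\pi(\max J)<\pi(i)$ for all $i>\max J$,

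and it is zero otherwise.

Both conditions hold for $\pi_B$, and $U_JE(\pi_B)=E(\pi_J)$. Now take $\pi=\pi_{J'}$ with $J'\subset[1,b]$. Its last letter is $\min J'$, so (b) forces $J<J'$. But then (a) fails, since the largest letter $c+1$ stands in position $\min J'$. Hence $U^2E(\pi_B)=0$.

As $U$ lowers the degree in $\eta$, we conclude that
$$X=\sum_{m\ge0}U^mE(\pi_B)=E(\pi_B)+UE(\pi_B),$$
which is the assertion. ∎

### 4.2 Noncrossing partitions

Fix linked systems on $[1,N]$ and $[1,N-1]$. Define $NC_N$ from the blocks of the first system as in the introduction, and put $\operatorname{wt}(z)=\prod_{\text{arcs }(A,B)}t'_{\max A}/t_B$.

Two facts follow directly from the definition of $z\in NC_N$. First, $z$ increases on each block. Second, for every block $B$,
$$z(B)=B^-\cup\{c\}\quad\text{for some cut }c .\tag{4.2}$$
If there is an arc $(A,B)$, then $c=\max A$. If $B$ is first in its part, then $c$ is the maximum of the last block of that part.

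**Proposition 4.2.** $\displaystyle E(\omega_N)=\sum_{z\in NC_N}\operatorname{wt}(z)\,E'(z\omega_N)$.

*Proof.* Let $B=(b,c]$ be a block, and put $\Pi_B=\prod_{i\in B}P_b(\eta_i)$. We claim that
$$\Pi_B\,E'(\omega'_b)=E'(\omega'_b,c,\dots,b+1)+\sum_J\frac{t'_J}{t_B}E'\big(\omega'_b[J,c],\,c-1,\dots,b+1,\,\min J\big),\tag{4.3}$$
where $J$ runs over the derived blocks in $[1,b]$.

If $|B|\ge2$, then $P_b=P'_b$ by Lemma 3.2, and (4.3) is Lemma 4.1 for the derived block $B^-$. If $|B|=1$ and $b>0$, then $P_b=P'_b+(t'_b/t_B)P'_{b-1}$, and (4.3) follows from Lemma 4.1 for the derived block $\{b\}$. The case $B=\{1\}$ is trivial.

Next let $\pi=\omega'_bu\in S_b$ be a word in which the letters of each derived block decrease, and apply $\partial_u$ to (4.3). The pairs reversed by $u$ are the decreasing pairs of $\pi$ whose letters lie in different derived blocks. The substitution $[J,c]$ preserves all comparisons between such letters, except that $\max J$ becomes the largest letter. So the summand $J$ survives exactly when $\max J$ is a *record* of $\pi$, meaning that no larger letter precedes it. Therefore
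$$\Pi_B\,E'(\pi)=E'(\pi,c,\dots,b+1)+\sum_{\max J\text{ a record}}\frac{t'_J}{t_B}E'\big(\pi[J,c],\,c-1,\dots,b+1,\,\min J\big).\tag{4.4}$$

Call a part of a noncrossing partition *exposed* if it lies under no arc of another part. We prove the following three statements by induction on the cut $b$, with $z$ ranging over the noncrossing partitions of the blocks in $[1,b]$.

(1) $E(\omega_b)=\sum_z\operatorname{wt}(z)E'(z\omega_b)$.

(2) The letters of each derived block decrease in $z\omega_b$.

(3) The records of $z\omega_b$ are the numbers $\max A$, where $A$ is the last block of an exposed part.

They are trivial for $b=0$. Assume them for $b$, and let $\pi=z\omega_b$. There are two ways to extend the partition by the next block $B=(b,c]$.

*The block $B$ forms a new part.* The new word is $(\pi,c,\dots,b+1)$, and the weight is unchanged. There is one new exposed part and one new record, $c$.

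*The block $B$ joins an exposed part ending in $A$.* Put $a=\max A$. The new word is $(\pi[\{a\},c],c-1,\dots,b+1,a)$, and the weight is multiplied by $t'_a/t_B$. The records are now $c$ and the old records less than $a$. Correspondingly, the exposed parts are the enlarged part and the old exposed parts to its left.

In both cases (2) and (3) persist. By (3), every record of $\pi$ is a cut of the first system, so only blocks $J=\{a\}$ of the kind just described occur in (4.4). The terms of (4.4) thus match the extensions of the partition, with their weights. Since $E(\omega_c)=\Pi_BE(\omega_b)$, statement (1) follows for $c$. ∎

### 4.3 Specialization at the roots

**Lemma 4.3.** *Suppose $P'_{N-1}=\prod_{i<N}(Y+y_i)$, and let $y_N\in R$ and $\pi\in S_N$. At $\eta_i=-y_{N+1-i}$, the polynomial $E'(\pi)$ vanishes unless $\pi(1)=N$. If $\pi=(N,\pi')$, its value is that of $E'(\pi')$ at $\eta_i=-y_{N-i}$.*

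*Proof.* Let $p=\pi^{-1}(N)$, let $\pi'$ be $\pi$ with the letter $N$ deleted, and put $g=E'(\pi')$. Then
$$E'(\pi)=\partial_p\cdots\partial_{N-1}\big(g(\eta_1,\dots,\eta_{N-1})\,P'_{N-1}(\eta_N)\big).$$
We evaluate this expression for an arbitrary polynomial $g$. By linearity we may take $g$ to be a monomial. We may then take the $y_i$ to be indeterminates, so that we can divide by their differences.

On expanding the divided differences, each term has a factor $P'_{N-1}(\eta_i)$ with $i\ge p$. This factor vanishes at our point if $i\ge2$. So nothing remains unless $p=1$, and in that case the only remaining term is
$$g(\eta_2,\dots,\eta_N)\,\frac{P'_{N-1}(\eta_1)}{\prod_{j>1}(\eta_1-\eta_j)}.$$
The fraction equals $1$ at our point. ∎

For $w\in S_N$ increasing on each block, let $NC(w)$ be the set of $z\in NC_N$ with $wz^{-1}\in S_{N-1}$ and $\ell(wz^{-1})=\ell(w)-\ell(z)$. For such $z$, the permutation $wz^{-1}$ increases on each derived block, since $z^{-1}$ maps $B^-$ increasingly into $B$.

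**Theorem 4.4 (Branching rule).** *Suppose the systems are linked at $y_N$, and the second is split by $y_1,\dots,y_{N-1}$. Let $e_w$ and $e'_v$ be the images in $R$ of the Schubert classes of the two corresponding flag varieties. Then*
$$e_w=\sum_{z\in NC(w)}\operatorname{wt}(z)\,e'_{wz^{-1}}.$$

*Proof.* The first system is split by $y_1,\dots,y_N$, by Lemma 3.2. Write $w^{-1}w_0=\omega_Nu$, with lengths adding, and apply $\partial_u$ to Proposition 4.2. Since $z$ increases on each block, $\ell(z\omega_N)=\ell(z)+\ell(\omega_N)$. By (1.2),
$$E(w^{-1}w_0)=\sum\operatorname{wt}(z)\,E'\big((wz^{-1})^{-1}w_0\big),$$
summed over the $z\in NC_N$ with $\ell(wz^{-1})=\ell(w)-\ell(z)$. Now put $\eta_i=-y_{N+1-i}$, and use Lemma 4.3 and Theorem 1.3. ∎

## 5. Proofs of the Two Giambelli Formulas

Let $F'$ be the flag variety of $\mathbb C^{n-1}$ whose blocks are those of row $n-1$. The first $n-1$ rows of the array of $F$ form the array of $F'$. Marking the objects attached to $F'$ by primes, we can rewrite (0.1) as
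$$\Phi_w=\sum_{z\in NC(w)}\operatorname{wt}(z)\,\Phi'_{wz^{-1}}.\tag{5.1}$$

### 5.1 Proof of Theorem 2.1

(i) By Lemma 3.3, a critical point gives a split system on each row, and consecutive rows are linked. Row $n$ defines the homomorphism. It sends $[\Omega_w]$ to $\Phi_w$ by Theorem 4.4, formula (5.1) and induction on $n$.

(ii) The case $k=0$ is trivial, so let $k\ge1$. There are three steps.

*The ring is a domain.* By Theorem 1.2, it is the splitting algebra of $P_n$ over $\mathbb Z[\sigma,q]$. It is thus free of rank $n!$ over that ring, and it suffices to show that $P_n$ has monodromy group $S_n$.

Choose a base point with $q=0$ and general complex polynomials $f_B$, and let only $q_j$ vary. Then
$$P_n=(f_{B_j}f_{B_{j+1}}\pm q_j)\prod_{i\ne j,j+1}f_{B_i}.$$
The product $f_{B_j}f_{B_{j+1}}$ is a general monic polynomial, so it has simple critical points with distinct critical values. The monodromy of the first factor is therefore transitive and generated by transpositions. Hence it is the full symmetric group on the roots of $f_{B_j}f_{B_{j+1}}$. As $j$ varies, these groups generate $S_n$.

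*A complex critical point exists.* Put $y=0$ and all $t_j=1$. Regard each fraction in $W_0$ as an arrow from its numerator to its denominator. Every free entry has an incoming and an outgoing arrow, and $2i-N$ increases along arrows. So every free entry lies on a directed path between two entries equal to $1$. It follows that $W_0$ is proper on the positive orthant. Its minimum is a critical point.

*The point lifts to the fraction field.* Let $\mathcal O$ be the localization of $QH_T^*(F)$ at the kernel of the homomorphism to $\mathbb C$ given by this point. Over $\mathcal O$ we have the tautological split system on row $n$, with $t_j=q_j\cdots q_k$.

Suppose we have a split system over $\mathcal O$ on row $N$ that specializes to the complex one. By Lemma 3.2 for the complex point, $P_c(-y_N)$ is a unit of $\mathcal O$ for every cut $c<N$. For $B=(b,c]$ with $c<N$, define
$$t_{c,N-1}=t_B\,\frac{P_b(-y_N)}{P_c(-y_N)}.\tag{5.2}$$
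Then $P_c(-y_N)=\alpha_BP_b(-y_N)$ for every block, including the last. Evaluating (1.1) at $-y_N$ gives
$$f_B(-y_N)=\alpha_B+(-1)^{|B|}\gamma_B .$$
Hence (3.1) and (3.2) define a linked system on row $N-1$. It is split by Lemma 3.2, and it specializes to the complex one.

Continuing down to row $1$, we obtain a critical point over $\mathcal O$ by Lemma 3.3. Its system on row $n$ is the tautological one, so its homomorphism is the inclusion. ∎

### 5.2 Proof of Theorem 2.3

Fix a block $B$ of row $n$. Let $K=\sum_{|A|=1}(\alpha_A+\gamma_A)$ be the part of $W_0$ contributed by row $n$, so that
$$W=W'+K+y_n\Big(\sum_i\log t_{i,n}-\sum_i\log t_{i,n-1}\Big).\tag{5.3}$$
For $z\in NC_n$, let $c$ be the cut in (4.2), and put
$$\theta_z=t_B\frac\partial{\partial t_B}+t'_c\frac\partial{\partial t'_c},$$
omitting the second summand if $c=n$. Let $\delta_z=1$ if $c=n$, and $\delta_z=0$ otherwise.

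No corrections in $\hbar$ will appear, because
$$\theta_z\operatorname{wt}(z)=0.\tag{5.4}$$
Indeed, if an arc ends at $B$, the two variables occur in $\operatorname{wt}(z)$ only through the factor $t'_c/t_B$. Otherwise neither occurs.

Below, $J$ runs over the blocks of row $n-1$ contained in $z(B)$.

**Lemma 5.1.** *Let the $e'_v$ be independent symbols, and put $e_w=\sum_{z\in NC(w)}\operatorname{wt}(z)e'_{wz^{-1}}$. Then, identically in the variables $t$,*
$$\sum_{z\in NC(w)}\operatorname{wt}(z)\Big((\theta_zK)\,e'_{wz^{-1}}+\sum_J\sum_v m'^{\,J}_{wz^{-1},v}\,e'_v\Big)=\sum_um^B_{wu}\,e_u .\tag{5.5}$$

*Proof.* First let $e_w$ and $e'_v$ be as in Theorem 4.4, with $N=n$. Comparing coefficients in (3.1) and (3.2) gives
$$x_B=y_n+x'_{B^-}+t_B\frac{\partial K}{\partial t_B},\qquad x'_{\{c\}}=y_n-t'_c\frac{\partial K}{\partial t'_c},$$
where $x'_\emptyset=0$. So for every $z$,
$$x_B=\theta_zK+\delta_zy_n+\sum_Jx'_J .$$
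Multiply the branching rule by $x_B$, using this expression in the summand indexed by $z$. Then apply Theorem 1.4 to $F$ and to $F'$. The terms containing $y$ cancel, because
$$y_{w(B)}=\delta_zy_n+\sum_Jy_{wz^{-1}(J)}.\tag{5.6}$$
What remains is (5.5).

To obtain (5.5) for independent symbols, give arbitrary nonzero complex values to the variables in rows $n$ and $n-1$, and put $y_n=0$. Choose any monic complex polynomials $f'_{A^-}$ of the right degrees, and complete them to linked systems by (3.1) and (3.2). Let $R$ be the quotient of $\mathbb C[y_1,\dots,y_{n-1}]$ by the coefficients of $P'_{n-1}-\prod_{i<n}(Y+y_i)$. The first paragraph applies over $R$, so it suffices to show that the $e'_v\in R$ are linearly independent over $\mathbb C$.

The ring $R$ is nonzero. Its defining relations are symmetric, so the operators $\partial_i$ act on it through $\eta_i=-y_{n-i}$. Suppose $\sum\lambda_ve'_v=0$, and choose $v$ of maximal length with $\lambda_v\neq0$. Apply $\partial_{w_0vw_0}$, where $w_0\in S_{n-1}$. By (1.2), this sends $e'_v$ to $E'(w_0)=1$ and kills the other terms. Hence $\lambda_v=0$, a contradiction. ∎

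We now prove the theorem by induction on $n$. For $n=1$ it says $\nabla_{t_1}1=y_1$.

Let $n>1$, $z\in NC(w)$ and $v=wz^{-1}$. The variable $t'_c$ in $\theta_z$ is free for $F$, so
$$\nabla_{t_B}\big(\operatorname{wt}(z)\Phi'_v\big)\equiv(\hbar\theta_z+\theta_zW)\big(\operatorname{wt}(z)\Phi'_v\big).$$
On functions of the first $n-1$ rows, $\theta_z$ acts as $\sum_Jt'_J\,\partial/\partial t'_J$. By (5.3) and (5.4), the right side equals
$$\operatorname{wt}(z)\Big(\theta_zK+\delta_zy_n+\sum_J\nabla'_{t'_J}\Big)\Phi'_v .$$

If $t$ is a free variable of $F'$, then $\nabla_t=\nabla'_t$, and this operator commutes with multiplication by $\operatorname{wt}(z)$. We may therefore apply the induction hypothesis to each $\nabla'_{t'_J}\Phi'_v$.

Sum over $z$, and use (5.1) and (5.6). We find that $\nabla_{t_B}\Phi_w-y_{w(B)}\Phi_w$ is congruent to the left side of (5.5) with $e'_v=\Phi'_v$. By Lemma 5.1 and (5.1), this equals $\sum_um^B_{wu}\Phi_u$. ∎
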